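\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\one{\mathbf{1}}
\newcommand\CC{\mathcal{C}}
\newcommand\ZZ{\mathbb{Z}}

\title{Schur positivity of weighted Hadamard products of dual Jacobi--Trudi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sokal conjectured that the Hadamard product of two dual Jacobi--Trudi matrices
has monomial positive minors. Angarone, Kim, Oh, and Soskin proved that these
minors are Schur positive for shapes avoiding a $3\times2$ block, but not for
all shapes. In this paper we determine the shift-invariant families of weights
on the diagonals that restore Schur positivity for all shapes. In particular,
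the matrix with entries $q^{\binom{j-i}2}e_{j-i}(x)e_{j-i}(y)$ is totally Schur
positive if and only if $q\le1/4$. This follows from a subtraction-free form of
Hutchinson's theorem, which we prove for all monomial symmetric functions.
Sokal's unweighted conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

In 1895 Mal\'o \cite{Malo} showed that if $\sum a_kt^k$ and $\sum b_kt^k$ are
polynomials with nonnegative coefficients and only real zeros, then so is
$\sum a_kb_kt^k$. By a theorem of Aissen, Schoenberg, and Whitney \cite{ASW},
this says that all minors of the Toeplitz matrix
$(e_{j-i}(x)e_{j-i}(y))_{i,j\ge0}$ are nonnegative at nonnegative values of the
variables $x=(x_1,x_2,\dots)$ and $y=(y_1,y_2,\dots)$. Sokal conjectured that
these minors even have nonnegative coefficients, see
\cite[Conjecture~1.1]{AKOS}. Angarone, Kim, Oh, and Soskin \cite{AKOS} proved
Schur positivity, for any number of factors, when the skew shape of the minor
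contains no $3\times2$ block. They also observed that Schur positivity fails for
the shape $(2,2,2)$.

The main result of this paper determines when Schur positivity holds for all
shapes after the diagonals are weighted. Fix $p\ge2$ sequences of variables
$x^{(1)},\dots,x^{(p)}$. A \emph{weight} is a sequence $w=(w_k)_{k\in\ZZ}$ of
positive real numbers with $w_0=1$, and its \emph{shifts} are the weights
$(w_{k+b}/w_b)_{k\in\ZZ}$ for $b\in\ZZ$. Let $\phi_w$ be the algebra
homomorphism on symmetric functions given by
\[
 \phi_w(e_k)=w_k\,e_k(x^{(1)})\cdots e_k(x^{(p)}),
\]
and let $H(w)=(\phi_w(e_{j-i}))_{i,j\ge0}$. We also put
\[
 Q(w)=\sup_{k\in\ZZ}\frac{w_{k-1}w_{k+1}}{w_k^2},\qquad
 q_n=\frac1{4\cos^2(\pi/(n+1))}\quad(n\ge2).
\]
Thus $q_2=1$, $q_3=1/2$, and $q_n$ decreases to $1/4$. The remaining
terminology is explained in Section~\ref{sec:def}.

\begin{thm}\label{thm:main}
Let $w$ be a weight and let $n\ge2$.
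\begin{enumerate}
\item All minors of order at most $n$ of $H(v)$ are Schur positive for every
shift $v$ of $w$ if and only if $Q(w)\le q_n$.
\item The function $\phi_v(m_\lambda)$ is Schur positive for every partition
$\lambda$ and every shift $v$ of $w$ if and only if $Q(w)\le1/4$.
\end{enumerate}
\end{thm}

Note that the positivity in (2) is stronger than that of the minors, because
every minor is the image of a nonnegative combination of the $m_\lambda$. If
$w_k=q^{\binom k2}$, then a shift only multiplies $w_k$ by $q^{bk}$, which has no
effect on positivity. Hence we obtain the following.

\begin{cor}\label{cor:gauss}
Let $q>0$. The minors of order at most $n$ of
\[
 \left(q^{\binom{j-i}2}e_{j-i}(x^{(1)})\cdots e_{j-i}(x^{(p)})\right)_{i,j\ge0}
\]
are all Schur positive if and only if $q\le q_n$. In particular, this matrix is
totally Schur positive if and only if $q\le1/4$.
\end{cor}

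Sokal's conjecture asks for monomial positivity at $q=1$, and \emph{we do not
prove it}. Corollary~\ref{cor:gauss} proves its weighted form for $q\le1/4$,
with no restriction on the shape or on the number of factors. It also shows that
no argument which is valid for Schur positivity can reach a larger $q$.

The positivity of a Jacobi--Trudi determinant is usually proved by exchanging
the tails of intersecting lattice paths. This exchange is not available for
Kim's Jacobi--Trudi formula for skew refined dual stable Grothendieck
polynomials \cite{Kim}, where it is replaced by an involution built from the RSK
algorithm. It fails for Hadamard products as well \cite{AKOS}, since an entry
now counts tuples of paths which need not meet at the same place. We do not use
paths. Instead we show that Schur functions and monomial symmetric functions can
be built without subtraction from the $e_k$ and certain quadratic differences.

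\begin{thm}\label{thm:cone}
Let $P$ be a cone in a commutative real algebra $R$, and let $q>0$. Suppose that
$E_0=1$ and that $E_1,E_2,\dots\in P$ satisfy
\begin{equation}\label{eq:hyp}
 q^{k-l+1}E_kE_l-E_{k+1}E_{l-1}\in P\qquad(k\ge l\ge1).
\end{equation}
Let $\phi$ be the homomorphism with $\phi(e_k)=E_k$.
\begin{enumerate}
\item If $q\le q_n$, then $\phi(s_\lambda)\in P$ whenever $\lambda_1\le n$.
\item If $q\le1/4$, then for every nonempty partition $\lambda$,
\[
 \phi(m_\lambda)-2^{1-\lambda_1}E_{\lambda'_1}E_{\lambda'_2}\cdots\in P.
\]
In particular, $\phi(m_\lambda)\in P$.
\end{enumerate}
\end{thm}

For real numbers the constants in Theorem~\ref{thm:cone} are known. Hutchinson
\cite{Hutchinson} showed that $\sum E_kt^k$ has only real zeros if the $E_k$ are
positive and $E_k^2\ge4E_{k-1}E_{k+1}$, see also Kurtz \cite{Kurtz}. Katkova and
Vishnyakova \cite{KV} found the constants $q_n$ in a criterion for the
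positivity of real determinants. Part (1) is the Toeplitz case of their
criterion with real inequalities replaced by a cone, and the three-term
recurrence in our proof is also theirs. Part (2) is the principal new statement.
Over the real numbers $\phi(m_\lambda)\ge0$ is read off from the zeros, but in a
general cone it does not follow from the positivity of the $\phi(s_\lambda)$.

As in Stanley's work \cite{Stanley98}, the positivity of all $\phi(m_\lambda)$
is the same as the $e$-positivity of $\prod_j\sum_kE_kz_j^k$. A fundamental
instance is Hikita's proof \cite{Hikita} of the Stanley--Stembridge conjecture.
See \cite{Pylyavskyy,Siegl} for related results on networks and dimers.
Theorem~\ref{thm:cone} needs no such model. As a second application we show that
a weighted chromatic symmetric function of every claw-free graph is
$e$-positive.

In Section~\ref{sec:def} we fix notation and reduce Theorem~\ref{thm:cone} to a
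universal cone. In Sections~\ref{sec:schur} and \ref{sec:mono} we prove its two
parts. In Section~\ref{sec:had} we prove Theorem~\ref{thm:main}, and in
Section~\ref{sec:claw} we consider claw-free graphs. Section~\ref{sec:ex}
contains two examples.

\section{Definitions and notation}\label{sec:def}

In this section we collect the notation and some elementary facts. We refer to
\cite[Chapter~7]{EC2} for symmetric functions.

For a partition $\lambda$ we write $|\lambda|$, $\ell(\lambda)$, and $\lambda'$
for its size, length, and conjugate. We denote by $\bar\lambda$ the partition
obtained by deleting the first column of $\lambda$. If $\ell(\mu)\le k$, then
$\mu+1^k$ is the partition obtained by adding a column of length $k$ to $\mu$.
Let $[l]=\{1,\dots,l\}$, and let $\one_T$ be the indicator vector of a set $T$.

Let $\Lambda$ be the real algebra of symmetric functions in variables
$r_1,r_2,\dots$, with $e_0=1$ and $e_k=0$ for $k<0$. We write $f\le_mg$
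(resp.~$f\le_sg$) if $g-f$ is a nonnegative combination of monomial symmetric
functions $m_\nu$ (resp.~Schur functions $s_\nu$). A function of
$x^{(1)},\dots,x^{(p)}$ is \emph{Schur positive} if it is a nonnegative
combination of products $s_{\nu^{(1)}}(x^{(1)})\cdots s_{\nu^{(p)}}(x^{(p)})$. A
matrix is \emph{totally Schur positive} if all its minors are Schur positive.

\begin{defn}
A \emph{cone} in a commutative real algebra is a subset which contains the
nonnegative real numbers and is closed under sums and products. For $q>0$, let
$\CC_q$ be the smallest cone in $\Lambda$ containing all $e_k$ and all
\[
 q^{k-l+1}e_ke_l-e_{k+1}e_{l-1}\qquad(k\ge l\ge1).
\]
When $q$ is fixed we write $f\preceq g$, or $g\succeq f$, if $g-f\in\CC_q$.
\end{defn}

The relation $\preceq$ is transitive, and it is preserved by sums and by
multiplication by elements of $\CC_q$. If $q\le q'$, then
$\CC_{q'}\subseteq\CC_q$. Under the hypotheses of Theorem~\ref{thm:cone} we have
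$\phi(\CC_q)\subseteq P$. It is therefore enough to prove that theorem for
$P=\CC_q$ and $E_k=e_k$, and in part (2) we may take $q=1/4$.

Both proofs use the same induction. We say that $\nu$ \emph{precedes} $\lambda$
if $|\nu|<|\lambda|$, or if $|\nu|=|\lambda|$ and $\ell(\nu)>\ell(\lambda)$. Only
finitely many partitions precede a given one. Every $m_\nu$ or $s_\nu$ occurring
in a multiple of $e_{k+1}$ has $\ell(\nu)\ge k+1$. Thus we have the following.
\begin{equation}\label{eq:long}
\begin{minipage}{0.8\textwidth}
If $0\le_mf\le_me_{k+1}g$, then $e_{k+1}g-f$ is a nonnegative combination of
those $m_\nu$ which occur in $e_{k+1}g$, and these have $\ell(\nu)>k$. The same
holds with $\le_s$ and $s_\nu$.
\end{minipage}
\end{equation}

Define polynomials $u_j=u_j(q)$ by $u_0=u_1=1$ and $u_j=u_{j-1}-qu_{j-2}$.

\begin{lem}\label{lem:u}
Let $n\ge2$. If $0<q\le q_n$, then $u_0,\dots,u_{n-1}>0$ and $u_n\ge0$. If
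$q>q_n$, then $u_j<0$ for some $2\le j\le n$.
\end{lem}
\begin{proof}
For $q=1/(4\cos^2\theta)$ the recurrence gives
$u_j=\sin((j+1)\theta)/((2\cos\theta)^j\sin\theta)$. Since $u_j$ has degree
$\lfloor j/2\rfloor$ and constant term $1$,
\[
 u_j=\prod_{i=1}^{\lfloor j/2\rfloor}\left(1-4q\cos^2\frac{i\pi}{j+1}\right).
\]
This gives the first statement. For the second, take the least $j\ge2$ with
$q>q_j$. The first factor of $u_j$ is negative. If there are other factors, then
$j\ge4$ and $q\le q_{j-1}$. These factors are positive because
$\pi/j<i\pi/(j+1)<\pi/2$ for $2\le i\le j/2$.
\end{proof}

\section{Schur functions}\label{sec:schur}

In this section we prove Theorem~\ref{thm:cone}(1). The following lemma bounds
all the lower terms in the Pieri rule by a single product.

\begin{lem}\label{lem:pieri}
Let $\mu$ be a partition of length $l\ge1$ and let $k\ge l$. Then
\[
 0\le_s e_ks_\mu-s_{\mu+1^k}\le_s e_{k+1}e_{l-1}s_{\bar\mu}.
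\]
\end{lem}
\begin{proof}
By the Pieri rule, the middle expression is the sum of $s_\nu$ over all
$\nu\ne\mu+1^k$ such that $\nu/\mu$ is a vertical strip of size $k$. Such a strip
misses one of the first $l$ rows. Let $i\le l$ be the last of these rows that it
misses. If $i<l$, then $\mu_i=\nu_i\ge\nu_{i+1}=\mu_{i+1}+1$. So in all cases we
can remove the last cell in row $i$ of $\mu$ to get a partition $\tau$. Then
$\tau/\bar\mu$ and $\nu/\tau$ are vertical strips of sizes $l-1$ and $k+1$. Hence
$s_\nu$ occurs in $e_{k+1}e_{l-1}s_{\bar\mu}$.
\end{proof}

\begin{prop}\label{prop:schur}
Let $0<q\le q_n$. If $\lambda$ has length $k\ge1$ and $c=\lambda_1\le n$, then
\[
 s_\lambda\succeq\frac{u_c}{u_{c-1}}\,e_ks_{\bar\lambda}\succeq0.
\]
\end{prop}
\begin{proof}
We assume the statement for all nonempty partitions with at most $n$ columns
which precede $\lambda$. The second inequality follows from this and
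Lemma~\ref{lem:u}. If $c=1$, the first one is an equality. Let $c\ge2$,
$\mu=\bar\lambda$, and $l=\ell(\mu)$.

Every $s_\nu$ in $e_{k+1}e_{l-1}s_{\bar\mu}$ has $\nu_1\le c$. By \eqref{eq:long}
and the induction hypothesis, the upper bound in Lemma~\ref{lem:pieri} therefore
holds with $\preceq$ in place of $\le_s$. Since $s_{\bar\mu}\succeq0$ and
$q\le1$, we obtain
\[
 e_ks_\mu-s_\lambda\preceq e_{k+1}e_{l-1}s_{\bar\mu}
 \preceq q\,e_ke_ls_{\bar\mu}
 \preceq q\,\frac{u_{c-2}}{u_{c-1}}\,e_ks_\mu,
\]
where the last step is the induction hypothesis for $\mu$. The proposition now
follows from $u_c=u_{c-1}-qu_{c-2}$.
\end{proof}

Proposition~\ref{prop:schur} implies Theorem~\ref{thm:cone}(1).

\section{Monomial symmetric functions}\label{sec:mono}

In this section we prove Theorem~\ref{thm:cone}(2). Throughout, $q=1/4$. The
analogue of Lemma~\ref{lem:pieri} now involves a multiplicity.

\begin{lem}\label{lem:column}
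Let $\mu$ be a partition of length $l\ge1$, let $k\ge l$, and let $d=k-l$. Put
$c=1$ if $\mu_l\ge2$, and $c=d+2$ if $\mu_l=1$. Then
\[
 0\le_m e_km_\mu-m_{\mu+1^k}\le_m c\,e_{k+1}e_{l-1}m_{\bar\mu}.
\]
\end{lem}
\begin{proof}
The middle expression is the sum of $r^{a+\one_S}$ over all pairs $(a,S)$, where
$r^a$ is a monomial of $m_\mu$ and $S$ is a $k$-set which does not contain the
support $U$ of $a$. Put $\bar a=a-\one_U$ and $v=\one_S+\one_U$. Then $r^{\bar a}$
is a monomial of $m_{\bar\mu}$, and $a+\one_S=\bar a+v$.

Fix $\bar a$ and $v$. If $s=|U\setminus S|\ge1$, then exactly $2s+d$ entries of
$v$ are equal to $1$. Hence at most $\binom{2s+d}s$ pairs $(a,S)$ give these
$\bar a$ and $v$, whereas the coefficient of $r^v$ in $e_{k+1}e_{l-1}$ is
$\binom{2s+d}{s-1}\ge1$. The ratio of the two numbers is $(s+d+1)/s\le d+2$. If
$\mu_l\ge2$, then $U$ is the support of $\bar a$, so there is at most one pair.
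\end{proof}

This bound is too weak when $d=0$ and $\mu_l=1$. For that case we need a finer
one, which is easier to state with labeled parts.

\begin{defn}
For a sequence $\eta=(\eta_1,\dots,\eta_l)$ of positive integers and $j\ge0$, let
\[
 M(\eta;j)=\sum r_{i_1}^{\eta_1}\cdots r_{i_l}^{\eta_l}\prod_{s\in J}r_s,
\]
where the sum is over all sequences $(i_1,\dots,i_l)$ of distinct indices and all
$j$-sets $J$ containing none of them. Write $M(\eta)=M(\eta;0)$. For $k\ge l$, let
\[
 A_k(\eta)=M(\eta+\one_{[l]};k-l),\qquad B_k(\eta)=e_kM(\eta)-A_k(\eta).
\]
Let $\eta^{(i)}$ be obtained from $\eta$ by lowering $\eta_i$ by one, and deleting
it if it becomes zero. For $d\ge0$, let
\[
 D_d(\eta)=\sum_{\eta_i\ge2}M(\eta^{(i)})+(d+2)\sum_{\eta_i=1}M(\eta^{(i)}).
\]
\end{defn}

These functions do not depend on the order of the entries of $\eta$, and each
$M(\eta;j)$ is a positive multiple of a monomial symmetric function. If $\mu$ is
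a partition and $a(\mu)$ is the product of the factorials of the multiplicities
of its parts, then
\begin{equation}\label{eq:aut}
 M(\mu)=a(\mu)m_\mu,\qquad A_k(\mu)=a(\mu)m_{\mu+1^k}.
\end{equation}
Directly from the definition, for $k\ge l$ we have
\begin{align}
 M((\eta,1);j)&=(j+1)M(\eta;j+1),\label{eq:one}\\
 e_kM(\eta)&=\sum_{T\subseteq[l]}M(\eta+\one_T;k-|T|).\label{eq:prod}
\end{align}

\begin{lem}\label{lem:corner}
If $\eta$ has $l$ entries and $k\ge l$, then
$0\le_mB_k(\eta)\le_me_{k+1}D_{k-l}(\eta)$.
\end{lem}
\begin{proof}
Let $d=k-l$ and $N_T=M(\eta+\one_T;k-|T|)$. By \eqref{eq:prod}, $B_k(\eta)$ is the
sum of $N_T$ over all proper subsets $T$ of $[l]$. If $\eta_i\ge2$, we apply
\eqref{eq:prod} to $\eta^{(i)}$ and keep only the subsets containing $i$. This
gives
\[
 \sum_{T\not\ni i}N_T\le_me_{k+1}M(\eta^{(i)}).
\]
If $\eta_i=1$, then \eqref{eq:prod} and \eqref{eq:one} give
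\[
 \sum_{T\not\ni i}\frac{N_T}{k+1-|T|}=e_{k+1}M(\eta^{(i)}).
\]
Suppose that $T$ omits $s\ge1$ elements of $[l]$, so that $k+1-|T|=d+s+1$. Each
omitted element contributes $N_T$ to $e_{k+1}D_d(\eta)$ with coefficient $1$ or
$(d+2)/(d+s+1)$. Both are at least $1/s$, so the total coefficient is at least
$1$.
\end{proof}

The following proposition is the heart of the paper.

\begin{prop}\label{prop:mono}
Let $\lambda$ be a partition of length $k\ge1$, and put $\mu=\bar\lambda$ and
$d=k-\ell(\mu)$. Then
\[
 m_\lambda\succeq\tfrac12e_km_\mu\succeq0.
\]
If $d\ge2$, then $m_\lambda\succeq\frac34e_km_\mu$.
\end{prop}
\begin{proof}
We assume the statement for all nonempty partitions preceding $\lambda$. In
particular $m_\mu\succeq0$. Moreover, $f\le_mg$ implies $f\preceq g$ if $f$ and
$g$ have degree less than $|\lambda|$. By \eqref{eq:long}, the same implication
holds in degree $|\lambda|$ if $0\le_mf$ and $g$ is a multiple of $e_{k+1}$. If
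$\mu$ is empty, then $m_\lambda=e_k$ and there is nothing to prove. So let
$l=\ell(\mu)\ge1$.

\smallskip
\textbf{Case 1:} $d\ge1$ or $\mu_l\ge2$. Let $c$ be as in
Lemma~\ref{lem:column}. By that lemma, the definition of $\CC_{1/4}$, and the
induction hypothesis for $\mu$,
\[
 e_km_\mu-m_\lambda\preceq c\,e_{k+1}e_{l-1}m_{\bar\mu}
 \preceq\frac c{4^{d+1}}\,e_ke_lm_{\bar\mu}
 \preceq\frac{2c}{4^{d+1}}\,e_km_\mu.
\]
The last coefficient equals $1/2$ if $d=0$, since then $c=1$. It is at most $3/8$
if $d=1$, and at most $1/8$ if $d\ge2$. This proves the statement in Case~1.

\smallskip
\textbf{Case 2:} $d=0$ and $\mu_k=1$. By \eqref{eq:aut}, we must show that
\begin{equation}\label{eq:goal}
 2B_k(\mu)\preceq e_kM(\mu).
\end{equation}
Let $\nu=\bar\mu$, $h=\ell(\nu)$, and $t=k-h\ge1$, so that
$\mu=(\nu_1+1,\dots,\nu_h+1,1^t)$. Put
\[
 C=\sum_{i=1}^hM(\nu+\one_{[h]\setminus\{i\}};t).
\]
Repeated use of \eqref{eq:one} gives
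\begin{equation}\label{eq:MD}
 M(\mu)=t!\,A_k(\nu),\qquad D_0(\mu)=t!\,\bigl(C+2A_{k-1}(\nu)\bigr).
\end{equation}
In the expansion \eqref{eq:prod} of $e_{k-1}M(\nu)$, the terms with $|T|=h$ and
$|T|=h-1$ add up to $A_{k-1}(\nu)+C$. Hence
\begin{equation}\label{eq:AC}
 A_{k-1}(\nu)+C\preceq e_{k-1}M(\nu).
\end{equation}
We now use Lemma~\ref{lem:corner} with \eqref{eq:MD}, then \eqref{eq:AC}, and then
$4e_{k+1}e_{k-1}\preceq e_k^2$, to obtain
\begin{align*}
 \frac2{t!}B_k(\mu)&\preceq e_{k+1}\bigl(4A_{k-1}(\nu)+2C\bigr)\\
 &\preceq4e_{k+1}e_{k-1}M(\nu)-2e_{k+1}C\\
 &\preceq e_k^2M(\nu)-2e_{k+1}C
 =e_kA_k(\nu)+\bigl(e_kB_k(\nu)-2e_{k+1}C\bigr).
\end{align*}
In view of \eqref{eq:MD}, the following claim implies \eqref{eq:goal}.

\smallskip
\textbf{Claim:} $e_kB_k(\nu)\preceq2e_{k+1}C$.

By \eqref{eq:one},
\[
 C=\sum_{\nu_i\ge2}A_k(\nu^{(i)})+(t+1)\sum_{\nu_i=1}A_k(\nu^{(i)}).
\]
Each $A_k(\nu^{(i)})$ has degree less than $|\lambda|$. So \eqref{eq:aut} and the
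induction hypothesis give $A_k(\nu^{(i)})\succeq\frac12e_kM(\nu^{(i)})$. If
$\nu_i=1$, then $\nu^{(i)}$ has $h-1\le k-2$ entries, and we may replace
$\frac12$ by $\frac34$. Since $\frac32(t+1)\ge t+2$ for $t\ge1$, it follows that
$2C\succeq e_kD_t(\nu)$. By Lemma~\ref{lem:corner} we have
$B_k(\nu)\preceq e_{k+1}D_t(\nu)$, and therefore
\[
 e_kB_k(\nu)\preceq e_ke_{k+1}D_t(\nu)\preceq2e_{k+1}C.
\]
This proves the claim and the proposition.
\end{proof}

We can now remove the columns of $\lambda$ one at a time until a single column
remains. Proposition~\ref{prop:mono} gives
$m_\lambda\succeq2^{1-\lambda_1}e_{\lambda'}$, which is
Theorem~\ref{thm:cone}(2).

\section{Weighted Hadamard products}\label{sec:had}

In this section we prove Theorem~\ref{thm:main}. Call a sequence
$c_0=1,c_1,c_2,\dots$ in a cone $P$ \emph{strongly log-concave} if
$c_kc_l-c_{k+1}c_{l-1}\in P$ for all $k\ge l\ge1$.

\begin{lem}\label{lem:slc}
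The termwise product of two strongly log-concave sequences is strongly
log-concave. If $(c_k)$ is strongly log-concave and $w$ is a weight with
$Q(w)\le q$, then $E_k=w_kc_k$ satisfies \eqref{eq:hyp}.
\end{lem}
\begin{proof}
We use the identity $ab-a'b'=(a-a')b+a'(b-b')$, which gives the first statement
at once. Multiplying the inequalities $w_{j-1}w_{j+1}\le qw_j^2$ for
$l\le j\le k$, we get $w_{k+1}w_{l-1}\le q^{k-l+1}w_kw_l$. The second statement
then follows from the same identity.
\end{proof}

We first prove sufficiency in Theorem~\ref{thm:main}. Let $P$ be the cone of
Schur positive functions of $x^{(1)},\dots,x^{(p)}$. Since
$e_ke_l-e_{k+1}e_{l-1}=s_{(k,l)'}$ for $k\ge l$, each sequence $(e_k(x^{(s)}))$
is strongly log-concave. If $v$ is a shift of $w$, then $Q(v)=Q(w)$. So, by
Lemma~\ref{lem:slc}, Theorem~\ref{thm:cone} applies to $\phi_v$ with $q=Q(w)$.
This proves sufficiency in (2). By the dual Jacobi--Trudi formula, a nonzero
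minor of $H(v)$ of order at most $n$ is $\phi_v(s_{\lambda/\mu})$ for a skew shape
with $\lambda_1\le n$. By the Littlewood--Richardson rule, $s_{\lambda/\mu}$ is a
nonnegative combination of $s_\nu$ with $\nu\subseteq\lambda$. This proves
sufficiency in (1).

For necessity we find a Schur coefficient which sees only three diagonals of the
matrix.

\begin{prop}\label{prop:sharp}
Let $v$ be a weight, let $j\ge2$, and put $N=j(j-1)$,
$\nu=(2j-2,(j-2)^{j-1})$, and $\kappa=(j^{j-1})$. The coefficient of
\[
 s_{\nu'}(x^{(1)})\,s_{\kappa'}(x^{(2)})\prod_{s=3}^ps_{(1^N)}(x^{(s)})
\]
in the minor $\det\bigl(\phi_v(e_{j-1-a+b})\bigr)_{1\le a,b\le j}$ of $H(v)$ is
\[
 v_{j-1}^{\,j}\;u_j\!\left(\frac{v_{j-2}v_j}{v_{j-1}^2}\right).
\]
\end{prop}
\begin{proof}
Each term of the determinant is, up to sign,
$\phi_v(e_{\gamma_1}\cdots e_{\gamma_j})$ with $\gamma_a\ge0$ and
$\gamma_1+\dots+\gamma_j=N$. For a partition $\tau$ of $N$, the coefficient of
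$s_{\tau'}$ in $e_{\gamma_1}\cdots e_{\gamma_j}$ is the coefficient of $z^\gamma$
in $s_\tau(z_1,\dots,z_j)$. For $\tau=(N)$ this is $1$. We also have
\begin{align*}
 s_\nu(z_1,\dots,z_j)&=(z_1\cdots z_j)^{j-2}\,h_j(z_1,\dots,z_j),\\
 s_\kappa(z_1,\dots,z_j)&=(z_1\cdots z_j)^{j}\,h_j(z_1^{-1},\dots,z_j^{-1}).
\end{align*}
Hence the product of the coefficients for $\nu$ and $\kappa$ is $1$ if
$j-2\le\gamma_a\le j$ for all $a$, and it is $0$ otherwise. The required
coefficient is therefore the determinant of the $j\times j$ tridiagonal matrix
with diagonals $v_{j-2}$, $v_{j-1}$, and $v_j$. Expansion along the first row
gives the recurrence for $u_j$.
\end{proof}

Suppose that $Q(w)>q_n$, and choose $k$ with $y=w_{k-1}w_{k+1}/w_k^2>q_n$. By
Lemma~\ref{lem:u}, there is $2\le j\le n$ with $u_j(y)<0$. Choose the shift $v$
of $w$ with $b=k-j+1$, so that $v_{j-2}v_j/v_{j-1}^2=y$. By
Proposition~\ref{prop:sharp}, $H(v)$ has a minor of order $j$ which is not Schur
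positive. This proves necessity in (1).

Finally, if all $\phi_v(m_\lambda)$ are Schur positive, then so are all minors of
$H(v)$. By (1) we then have $Q(w)\le q_n$ for every $n$, that is, $Q(w)\le1/4$.
This completes the proof of Theorem~\ref{thm:main}.

\section{Claw-free graphs}\label{sec:claw}

In this section we apply Theorem~\ref{thm:cone} to graph colorings. A graph is
\emph{claw-free} if it has no induced $K_{1,3}$. For a finite graph $G$, define
\[
 X_G^{(q)}(z)=\sum_{f}\ \prod_{j\ge1}q^{\binom{|f^{-1}(j)|}2}z_j^{|f^{-1}(j)|},
\]
where $f$ ranges over the proper colorings of $G$ by positive integers. For
$q=1$ this is the chromatic symmetric function. The Stanley--Gasharov conjecture
\cite{Stanley98} asserted that $X_G^{(1)}$ is Schur positive if $G$ is claw-free.
It was recently disproved by Matherne and Morales and by Prajapati, see
\cite[Section~2.2]{Siegl}. With the weight a stronger statement is true.

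\begin{cor}\label{cor:claw}
Let $0<q\le1/4$. A graph $G$ is claw-free if and only if $X_{G'}^{(q)}$ is
$e$-positive for every induced subgraph $G'$ of $G$.
\end{cor}
\begin{proof}
Let $G$ be claw-free. Assign a variable $y_i$ to each vertex $i$, and let $c_k$ be
the sum of $\prod_{i\in I}y_i$ over all independent sets $I$ of size $k$. This
sequence is strongly log-concave in the cone of polynomials with nonnegative
coefficients. We recall the standard argument, see \cite{Stanley98}.

A monomial of $c_kc_l$ determines the intersection and the symmetric difference
$D$ of the two independent sets. The pairs of independent sets giving this
monomial correspond to the proper $2$-colorings of $G[D]$. This graph is
bipartite and claw-free, so its components are paths and even cycles. Suppose
that $m$ components have odd order and $a$ components have even order. Then the
coefficient of the monomial in $c_kc_l$ is $2^a\binom m{(m+k-l)/2}$. For
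$k\ge l$ this does not increase when $(k,l)$ is replaced by $(k+1,l-1)$.

By Lemma~\ref{lem:slc} and Theorem~\ref{thm:cone}(2), the homomorphism
$\phi(e_k)=q^{\binom k2}c_k$ sends every $m_\lambda$ to a polynomial with
nonnegative coefficients. The dual Cauchy identity gives
\[
 \prod_{j\ge1}\sum_{k\ge0}q^{\binom k2}c_kz_j^k
 =\sum_\lambda\phi(m_\lambda)e_\lambda(z).
\]
The coefficient of $\prod_{i\in G'}y_i$ on the left is $X_{G'}^{(q)}$, which is
therefore $e$-positive.

Conversely, $X^{(q)}_{K_{1,3}}$ contains $m_{(3,1)}$ but not $m_{(2,2)}$. Every
$e_\lambda$ of degree $4$ which contains $m_{(3,1)}$ also contains $m_{(2,2)}$.
So this function is not $e$-positive.
\end{proof}

\section{Two examples}\label{sec:ex}

In this section we illustrate Case~2 of Proposition~\ref{prop:mono} and the
sharpness of the bound.

Let $\lambda=(3,2)$. Then $k=2$, $\mu=(2,1)$, $\nu=(1)$, and $h=t=1$. We have
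$A_1(\nu)=m_{(2)}$, $C=2e_2$, and $B_2(\nu)=3e_3$. The first estimate in Case~2
is the identity
\[
 e_3\bigl(2m_{(2)}+2e_2\bigr)-B_2(\mu)=5m_{(2,1,1,1)}+20e_5,
\]
in which both partitions on the right are longer than $\lambda$. The remaining
steps give
\[
 2m_{(3,2)}-e_2m_{(2,1)}=e_1(e_2^2-4e_1e_3)+e_2e_3+10m_{(2,1,1,1)}+40e_5.
\]
Substituting $m_{(2,1)}=e_1e_2-3e_3$ and $m_{(2,1,1,1)}=e_1e_4-5e_5$, we obtain
\[
 2m_{(3,2)}=e_1(e_2^2-4e_1e_3)+e_2(e_2e_1-16e_3)+10(e_4e_1-256e_5)
 +14e_2e_3+2550e_5.
\]
Each expression in parentheses is a positive multiple of a generator of
$\CC_{1/4}$.

For the sharpness, let $p=2$, $j=3$, and $E_k=q^{\binom k2}e_k(x)e_k(y)$. The
minor in Proposition~\ref{prop:sharp} is
\[
 E_2^3-2E_1E_2E_3+E_3^2+E_1^2E_4-E_2E_4.
\]
Only the first two terms contain $s_{(3,1,1,1)}(x)s_{(2,2,2)}(y)$, and its
coefficient is $q^3(1-2q)$. This changes sign at $q_3=1/2$. At $q=1$ it equals
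$-1$, which recovers the failure of Schur positivity noted in \cite{AKOS}.

\end{document}
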